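\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\A{{\mathcal A}}
\def\N{{\mathcal N}}
\def\LL{{\mathcal L}}
\def\W{{\mathcal W}}
\def\CC{{\mathcal C}}
\def\MM{{\mathcal M}}
\def\OO{{\mathcal O}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\g{{\mathfrak g}}
\def\q{{\mathfrak q}}
\def\rr{{\mathfrak r}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\d{{\mathrm d}}
\def\ad{\operatorname{ad}}
\def\tr{\operatorname{tr}}
\def\Def{\operatorname{Def}}

\begin{document}

\begin{center}
{\large Unobstructed deformations of Nijenhuis structures\\
on Courant algebroids}
\end{center}
\begin{center}
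Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We study the simultaneous deformations of an exact Courant algebroid over $M$
and of a Nijenhuis tensor of square $-\mathrm{Id}$ which is symplectic on a
dense open set $U$. Assume that the points outside $U$ where the isotropy Lie
algebra is unimodular have codimension at least eight. We prove that the
deformations are then unobstructed, and that they are classified by
$H^3(M,U;\R)\oplus H^2(U;\R)$. No model is prescribed for the singularities of
the type change locus, and no K\"ahler condition is imposed. Under a pointwise
non-resonance condition, the $L_\infty$-algebra of the problem is homotopy
abelian. For stable generalized complex structures, this proves the formality
conjectured by Cavalcanti and Gualtieri.
\end{abstract}

\section*{Introduction}

Our purpose is to decide when an infinitesimal deformation of a Courant
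algebroid, together with a Nijenhuis tensor on it, extends to all orders. We
treat exact Courant algebroids and tensors of square $-\mathrm{Id}$, that is,
generalized complex structures, which are symplectic on a dense open set. The
complement of that set is the type change locus.

Cari\~nena, Grabowski and Marmo \cite{CGM} used Nijenhuis tensors to deform
Courant algebroids. Kosmann-Schwarzbach \cite{KS} expressed the theory in terms
of Roytenberg's graded Poisson bracket \cite{R}. The deformations of the tensor
itself were studied by Gualtieri \cite{Gu}, and they are obstructed in general.
When the structure is \emph{stable}, which means that it degenerates
transversally along a smooth type change locus, unobstructedness was proved by
Goto \cite{Go} and by Cavalcanti and Gualtieri \cite{CG}. The latter authors
also allowed the Courant algebroid to vary. They constructed a
quasi-isomorphism of complexes between the $L_\infty$-algebra of this
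simultaneous problem and a formal differential graded Lie algebra, and they
conjectured that it extends to an $L_\infty$-morphism.

For holomorphic Poisson structures, several kinds of singular degeneracy
divisor have been treated. Ran \cite{Ran} dealt with a class of normal
crossings and with Hilbert schemes, Pym and Schedler \cite{PS} with the simple
elliptic singularities of \cite{P}, and Matviichuk, Pym and Schedler \cite{MPS}
with normal crossings in general. These authors brought out the role of the
modular vector field, and of the \emph{characteristic} leaves, those to which
it is tangent. They are the leaves whose isotropy Lie algebra is unimodular.

We show that a bound on the size of the unimodular locus suffices, whatever the
singularities may be. If this locus has real codimension at least $8$, the
deformations of the pair are unobstructed, and they are classified by the
topology of the symplectic locus (Theorem \ref{main}). If the isotropy algebras
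are non-resonant, the whole $L_\infty$-algebra is homotopy abelian (Theorem
\ref{formality}). Two of our tools come from the work of Pym and Schedler: the
use of a Hamiltonian vector field to kill local cohomology, and the neglect of
subsets of high codimension. The new step is Proposition \ref{lowcodim},
according to which, up to complex codimension $3$, resonances can only occur in
the presence of unimodular points.

Section \ref{s1} fixes the notation and defines the two conditions on the
isotropy. In Section \ref{s2} we show that the deformation algebra becomes
homotopy abelian when the tensor is restricted to its symplectic locus. Section
\ref{s3} contains the local analysis at the type change locus. The theorems are
deduced in Section \ref{s4}, where we also say what they leave open. We do not
address the problem of the existence of generalized complex structures on
closed manifolds.

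\section{Nijenhuis structures on exact Courant algebroids}\label{s1}

\subsection{The bigrading}

Let $E$ be an exact Courant algebroid over $M$. As in \cite{R,KS}, its structure
is an element $\Theta\in\A^3$ with $\{\Theta,\Theta\}=0$. Here $\A$ is a graded
Poisson algebra with a bracket of degree $-2$, with $\A^0=C^\infty(M)$ and
$\A^1=\Gamma E$. Set $\d_\Theta=\{\Theta,\cdot\}$. The functions and their
differentials generate a copy of the de Rham complex $\Omega(M)$ in $\A$, on
which the bracket vanishes. If $h$ is a closed $3$-form, then $\Theta+h$ is an
exact Courant structure. Up to isomorphism, all of them arise in this way.

Let $\N$ be a skew-symmetric endomorphism of $E$ with $\N^2=-\mathrm{Id}$, and
let $L\subset E\otimes\C$ be its $i$-eigenbundle. The complexification of $\A$
is bigraded, the bracket has bidegree $(-1,-1)$, and
\[
\A^{p,0}=\Gamma(\wedge^pL),\qquad
\A^{0,q}=\Gamma(\wedge^q\overline L)=\Gamma(\wedge^qL^*).
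\]
We write $\Omega^q(L)$ for the last space, and $P$ for the projection onto
$\Omega(L)$. On differential forms, $P$ is the pull-back by the anchor of $L$.

By the formula for the torsion in \cite{KS}, the torsion of $\N$ is $-4\tau$,
where $\tau=\Theta^{3,0}+\Theta^{0,3}$. Thus $\N$ is a \emph{Nijenhuis tensor}
if $\tau=0$, and a \emph{weak Nijenhuis tensor} if $\d_\Theta\tau=0$. On an
exact Courant algebroid, the second notion reduces to the first.

\begin{proposition}
If $\N$ is a weak Nijenhuis tensor, then $\tau$ is a closed $3$-form and $\N$
is a Nijenhuis tensor for $\Theta-\tau$.
\end{proposition}

\begin{proof}
For any function $g$ we have $\{\tau,g\}=0$, whence $\{\tau,\d_\Theta g\}=0$.
So the section $\tau$ of $\wedge^3E$ is annihilated by contraction with the
Lagrangian subbundle $T^*M$. It is therefore a section of $\wedge^3T^*M$, and it
is closed by assumption. The components of $\Theta-\tau$ of bidegrees $(3,0)$
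and $(0,3)$ vanish.
\end{proof}

From now on $\N$ is a Nijenhuis tensor. Then $L$ is a complex Lie algebroid.
Its differential on $\Omega(L)$ is $\d_L=P\d_\Theta$, and its cohomology is
denoted by $H^\bullet(L)$.

\subsection{Isotropy Lie algebras}\label{isotropy}

The kernel $\g_p$ of the anchor of $L$ at $p\in M$ is a complex Lie algebra,
the \emph{isotropy algebra}. Let
\[
U=\{p:\g_p=0\},\qquad D=M\setminus U,\qquad
\Sigma=\{p\in D:\g_p\text{ is unimodular}\}.
\]
Then $U$ is the symplectic locus of $\N$. Over $U$, the map $P$ is an
isomorphism from the complex de Rham complex to $\Omega(L)$. We call $\N$
\emph{generically symplectic} if $U$ is dense.

\begin{definition}\label{nonres}
A non-zero Lie algebra $\g$ of dimension $d$, over a field containing $\C$, is
\emph{non-resonant} if it has an element $\alpha$ such that the eigenvalues
$\lambda_1,\dots,\lambda_d$ of $\ad_\alpha$ satisfy
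\[
m_1\lambda_1+\dots+m_d\lambda_d\neq0
\quad\text{for all integers } m_1,\dots,m_d\geq1 .
\]
Such an $\alpha$ is also called non-resonant.
\end{definition}

A non-resonant algebra is not unimodular, as one sees by taking all $m_i=1$.

We shall use Bailey's theorem \cite{B}. Near any point, and up to a
diffeomorphism and a gauge transformation by a $2$-form, $\N$ is the product of
a symplectic structure and of the structure defined by a holomorphic Poisson
bivector $\pi$ on a neighborhood of $0\in\C^N$, with $\pi(0)=0$. In such a
chart, the isotropy algebras of $L$ are those of $\pi$. If $\N$ is generically
symplectic, then $N$ is even and $\pi$ is generically non-degenerate.

By \eqref{trace} below, $\Sigma$ is defined in the chart by the vanishing and
non-vanishing of finitely many holomorphic functions on $\C^N$. Its closure is
thus the product of the symplectic factor with an analytic set of the same
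dimension. In particular the real codimension of $\Sigma$ is well defined. It is
at least $8$ exactly when these analytic sets have complex codimension at
least~$4$.

\section{The deformation algebra}\label{s2}

\subsection{Higher derived brackets}

For an open set $O\subset M$, let
\[
\W(O)^k=\Omega^{k+2}(O,\C)\oplus\Omega^{k+1}(L|_O).
\]
Voronov's construction \cite{V} makes $\W(O)$ an $L_\infty$-algebra. Its
underlying complex is the mapping cone of $P$. Up to sign, its other non-zero
brackets are
\begin{align*}
[\varepsilon_1,\varepsilon_2]&=P\{\{\Theta,\varepsilon_1\},\varepsilon_2\},\\
[h,\varepsilon_1,\dots,\varepsilon_k]
&=P\{\dots\{h,\varepsilon_1\},\dots,\varepsilon_k\},
\end{align*}
where $h$ is a form and $\varepsilon_i\in\Omega(L|_O)$. We need only two
features of these brackets. They commute with restriction to open subsets, and
they take their values in the second summand.

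Let $\LL\subset\W(M)$ be the real subalgebra in which $h$ is real, and let
$\LL_0$ be the subalgebra in which $h=0$. By a theorem of Fr\'egier and Zambon
\cite{FZ}, a pair $(h,\varepsilon)\in\Omega^3(M)\oplus\Omega^2(L)$ satisfies
the Maurer--Cartan equation if and only if $h$ is closed and the graph of
$\varepsilon$ is involutive for $\Theta+h$. So $\LL$ governs the deformations
of the pair $(\Theta,\N)$, as in \cite{CG}. The algebra $\LL_0$ is Gualtieri's
differential graded Lie algebra \cite{Gu}, which governs those of $\N$ alone.

Let $A$ be a local Artinian $\R$-algebra with residue field $\R$ and maximal
ideal $\m_A$. We denote by $\Def_\LL(A)$ the set of Maurer--Cartan elements of
$\LL\otimes\m_A$ modulo gauge equivalence. An $L_\infty$-algebra $\CC$ is
\emph{abelian} if its only non-zero bracket is the differential, and then
$\Def_\CC(A)=H^1(\CC)\otimes\m_A$. An $L_\infty$-algebra is \emph{homotopy
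abelian} if quasi-isomorphisms connect it to an abelian one. We recall two
standard facts \cite{K,Ma}.

\smallskip
\noindent(F1) A morphism which is surjective on $H^0$, bijective on $H^1$ and
injective on $H^2$ induces an isomorphism of deformation functors.

\smallskip
\noindent(F2) A homotopy abelian algebra is $L_\infty$-isomorphic to its
underlying complex, by an isomorphism whose linear term is the identity. This
follows from the minimal model theorem.

\subsection{Restriction to the symplectic locus}

Let $\CC$ be the abelian algebra defined by
\[
\CC^k=\Omega^{k+2}(M,\R)\oplus\Omega^{k+1}(U,\C),\qquad
\d(h,\sigma)=(\d h,\;h|_U-\d\sigma).
\]
Separating the real and imaginary parts of $\sigma$, we obtain
\begin{equation}\label{cone}
H^k(\CC)=H^{k+2}(M,U;\R)\oplus H^{k+1}(U;\R).
\end{equation}

Regard $B=\Omega(U,\C)[2]$ and $G=\Omega(M,\R)[2]$ as abelian algebras. The
projection $\mathrm{pr}:\W(U)\to B$ and the restriction $G\to B$ are strict
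morphisms, so the fiber product $\LL_U=G\times_B\W(U)$ is an
$L_\infty$-algebra. It governs the deformations of $\Theta$ on all of $M$
together with those of $\N$ on $U$. Restricting $\varepsilon$ to $U$ defines a
strict morphism $r:\LL\to\LL_U$.

\begin{proposition}\label{zigzag}
There are strict quasi-isomorphisms $\LL_U\to\MM\leftarrow\CC$ which commute
with the projections to $G$. The same holds with $G$ replaced by $0$, in which
case $\CC$ is replaced by $\Omega(U,\C)[1]$.
\end{proposition}

\begin{proof}
Since $P$ is an isomorphism over $U$, the algebra $\W(U)$ is acyclic. Let $Y$ be
its underlying complex, regarded as an abelian algebra. Then
$G\times_BY\simeq\CC$. The map
\[
\W(U)\times Y\to B,\qquad (w,y)\mapsto\mathrm{pr}(w)+\mathrm{pr}(y),
\]
is a cochain map which kills all higher brackets, so it is a strict morphism.
Set $\MM=G\times_B(\W(U)\times Y)$. The maps $(h,w)\mapsto(h,w,0)$ and
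$(h,y)\mapsto(h,0,y)$ are injective strict morphisms from $\LL_U$ and from $\CC$
to $\MM$. Because $\mathrm{pr}$ is onto, their cokernels are $Y$ and $\W(U)$,
which are acyclic. The argument is unchanged for $G=0$.
\end{proof}

It remains to compare $H^\bullet(L)$ with $H^\bullet(U;\C)$. This is a local
question along $D$.

\section{Holomorphic Poisson germs}\label{s3}

Let $R=\C\{z_1,\dots,z_N\}$, with $N=2n$. Let $T$ and $T^*$ be the free
$R$-modules of vector fields and of $1$-forms. Let $\pi$ be a Poisson bivector
with
\[
\pi^n=f\,\partial_1\wedge\dots\wedge\partial_N,\qquad f\neq0 .
\]
We write $\pi^\sharp\alpha=\pi^{ij}\alpha_i\partial_j$. The complex of the Lie
algebroid $T^*$ is the Poisson complex $K=(\wedge^\bullet T,\delta)$.

Let $\nu=(\partial_j\pi^{ij})\partial_i$ be the modular vector field.
Hamiltonian vector fields preserve $\pi^n$, so that
\begin{equation}\label{modular}
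(\pi^\sharp\alpha)f=\nu(\alpha)f\qquad\text{for all }\alpha\in T^* .
\end{equation}
The map $\varpi=f(\pi^\sharp)^{-1}:T\to T^*$ is holomorphic, since its entries
are constant multiples of the submaximal Pfaffians of $\pi$.

\subsection{The isotropy algebra at a prime ideal}

Let $\q$ be a prime ideal of $R$ which contains $f$. Denote its residue field by
$\kappa$ and its zero set by $Z$. The isotropy algebra $\g_\q$ is the kernel of
$\pi^\sharp:T^*_\kappa\to T_\kappa$, with the bracket
\begin{equation}\label{bracket}
[\alpha,\beta]=\alpha_i\beta_j\,\d\pi^{ij}.
\end{equation}
The same formula defines the isotropy algebra $\g_q$ at a point $q$.

For $\alpha\in\g_\q$, formula \eqref{bracket} defines an endomorphism of the
whole of $T^*_\kappa$, of trace $\nu(\alpha)$. By the Jacobi identity, the
induced endomorphism of $T^*_\kappa/\g_\q$ preserves the symplectic form given
by $\pi$, so it has trace zero. Hence
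\begin{equation}\label{trace}
\tr(\ad_\alpha)=\nu(\alpha).
\end{equation}
The differential of the Pfaffian is a non-zero constant times
$\varpi_{ij}\,\d\pi^{ij}$. This gives the following alternative, modulo $\q$:
\begin{equation}\label{alternative}
\begin{array}{l}
\text{if $\g_\q$ has a basis $\alpha,\beta$, then $\d f$ is a non-zero multiple of $[\alpha,\beta]$;}\\[2pt]
\text{if $\dim\g_\q\geq4$, then $\varpi=0$ and $\d f=0$.}
\end{array}
\end{equation}

Choose holomorphic $1$-forms which give a basis of $\g_\q$, and a small
irreducible representative of $Z$. Let $Z^\circ$ be the dense open set of smooth
points $q\in Z$ at which these forms give a basis of $\g_q$.

\begin{lemma}\label{generic}
Non-resonance is unaffected by extension of the base field. The algebra $\g_\q$
is non-resonant if and only if $\g_q$ is non-resonant for some $q\in Z^\circ$.
Both statements also hold for non-unimodularity.
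\end{lemma}

\begin{proof}
For $m\in\Z_{\geq1}^d$, let
$\Phi_m(\alpha)=\prod_{s\in S_d}\sum_im_i\lambda_{s(i)}$. This is a polynomial
in $\alpha$ and in the structure constants. Countably many non-zero polynomials
over a field containing $\C$ are simultaneously non-zero at some point of
$\C^d$. So an algebra is non-resonant if and only if no $\Phi_m$ is the zero
polynomial in $\alpha$, and this condition does not depend on the field.

The structure constants of $\g_\q$ are meromorphic functions on $Z$, whose
values on $Z^\circ$ are those of the algebras $\g_q$. The second assertion
follows, since $Z^\circ$ is not a countable union of nowhere dense analytic
subsets. For non-unimodularity, use only $m=(1,\dots,1)$.
\end{proof}

Let $\alpha\in\g_\q$, and lift it to an element of $T^*\otimes R_\q$, again
denoted by $\alpha$. The vector field $H=\pi^\sharp\alpha$ has its coefficients
in $\q R_\q$. Its linearization along $Z$ is the endomorphism
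$a=(\partial_kH^j)$ of $T_\kappa$. Let
$\n=\q R_\q/\q^2R_\q\subset T^*_\kappa$ be the conormal space of $Z$. We call
the lift \emph{adapted} if $a\circ\pi^\sharp=0$.

\begin{lemma}\label{adapted}
Every $\alpha\in\g_\q$ has an adapted lift. For such a lift, the following
$\kappa$-linear maps have the same non-zero eigenvalues, with multiplicities:
$\ad_\alpha$ on $\g_\q$, $H$ on $\n$, and the Lie algebroid bracket
$[\alpha,\cdot]$ on $T^*_\kappa$.
\end{lemma}

\begin{proof}
Let $I\subset T_\kappa$ be the image of $\pi^\sharp$. For any $1$-form $\beta$
we have, modulo $\q$,
\begin{equation}\label{image}
\pi^\sharp[\alpha,\beta]=[H,\pi^\sharp\beta]=-a(\pi^\sharp\beta).
\end{equation}
So $a$ preserves $I$. It also vanishes on the annihilator $T_Z$ of $\n$. Adding
$\sum x_s\beta_s$ to the lift, with $x_s\in\q$, changes $a$ by
$\sum\d x_s\otimes\pi^\sharp\beta_s$. This is an arbitrary linear map
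$T_\kappa/T_Z\to I$, and we can therefore arrange that $a|_I=0$.

For any lift, the transpose ${}^ta$ takes its values in $\n$. It restricts to
$H$ on $\n$ and, by \eqref{bracket}, to $\ad_\alpha$ on $\g_\q$. For an adapted
lift, ${}^ta$ also takes its values in $\g_\q$, and so does $[\alpha,\cdot]$ by
\eqref{image}. The assertion on the eigenvalues follows.
\end{proof}

\subsection{Vanishing of local cohomology}

\begin{proposition}\label{vanishing}
Assume that $\g_\q$ is non-resonant for every prime $\q\ni f$ of height at most
$k$. Then $H^i(K)\to H^i(K[1/f])$ is bijective for $i<k$ and injective for
$i=k$.
\end{proposition}

\begin{proof}
For a prime $\q$ of height $c$, let $E_\q=H^c_\q(R_\q)$. Since $R$ is regular,
this is the only non-zero local cohomology module of $R_\q$. Vector fields act
on it, so $K\otimes_RE_\q$ is a complex.

Let $H^\bullet_f(K)$ be the cohomology of $K$ with supports in $f=0$. It is the
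third term in the long exact sequence of $K\to K[1/f]$. The filtration by
codimension of the support \cite[Ch.~IV]{H} gives a spectral sequence
\[
E_1^{c,j}=\bigoplus_{\q\ni f,\ \mathrm{ht}\,\q=c}H^j(K\otimes_RE_\q)
\ \Longrightarrow\ H^{c+j}_f(K).
\]
Its terms vanish for $j<0$. To prove that $H^i_f(K)=0$ for $i\leq k$, it is
thus enough to show that $K\otimes_RE_\q$ is acyclic when $\g_\q$ is
non-resonant.

Let $\alpha$ be an adapted lift of a non-resonant element. The Lie derivative
$\ell=\delta i_\alpha+i_\alpha\delta$ induces zero in the cohomology of
$K\otimes_RE_\q$. We claim that $\ell$ is bijective.

Filter $E_\q$ by the annihilators of the ideals $\q^{s+1}$, $s\geq0$. This
increasing filtration is exhaustive, and $H$ preserves it. The graded pieces of
$K\otimes_RE_\q$ are the finite-dimensional $\kappa$-spaces
\[
\wedge^jT_\kappa\otimes(S^s\n)^*\otimes(\wedge^c\n)^* .
\]
On them $\ell$ is $\kappa$-linear, because $H$ vanishes along $Z$. It is induced
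by $[\alpha,\cdot]$ on $T^*_\kappa$ and by $H$ on $\n$. By Lemma \ref{adapted},
its eigenvalues have the form $-\sum m_i\lambda_i$, where the $\lambda_i$ are
the non-zero eigenvalues of $\ad_\alpha$. Every $m_i$ is at least $1$, on
account of the factor $(\wedge^c\n)^*$. None of these sums is zero. So $\ell$
is bijective on each graded piece, and hence on the whole complex.
\end{proof}

\subsection{Codimension at most three}

In this subsection $\pi$ is defined on a connected open subset of $\C^N$, and
$f\not\equiv0$. We assume that \emph{no point of the hypersurface $f=0$ has a
unimodular isotropy algebra}.

\begin{proposition}\label{lowcodim}
Under this assumption, $\g_\q$ is non-resonant for every prime $\q\ni f$ of
height at most $3$ in the local ring at any point.
\end{proposition}

We shall show that a resonance forces the hypersurface to have a smooth branch,
and that a smooth branch provides a non-resonant element. We begin with a normal
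form for $f$.

\begin{lemma}\label{normal}
Let $Z$ be an irreducible germ of codimension $c$ contained in $f=0$. There is a
point $q\in Z^\circ$ with formal coordinates $(x_1,\dots,x_c,t)$, where $t$
stands for $N-c$ variables, and there is $\lambda\in\C^c$, such that:

\noindent(i) the $x_i$ generate the ideal of $Z$, and
$\lambda_1+\dots+\lambda_c\neq0$;

\noindent(ii) the non-zero $\lambda_i$ are the non-zero eigenvalues of
$\ad_\alpha$, for some $\alpha\in\g_q$;

\noindent(iii) up to a unit,
$f=\sum_e f_e(t)\,x_1^{e_1+1}\cdots x_c^{e_c+1}$, where only exponents
$e\in\Z_{\geq-1}^c$ with $\sum e_i\lambda_i=0$ occur.
\end{lemma}

\begin{proof}
By Lemma \ref{generic}, the isotropy algebra at the prime of $Z$ has an element
$\alpha$ with $\nu(\alpha)\neq0$. Take an adapted lift. Choose $q\in Z^\circ$
where the lift is holomorphic and $\nu(\alpha)(q)\neq0$. Let $\lambda_i$ be the
eigenvalues of $H=\pi^\sharp\alpha$ on the conormal space of $Z$ at $q$. Lemma
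\ref{adapted} gives (ii), and then \eqref{trace} gives
$\sum\lambda_i=\nu(\alpha)(q)$.

Let $H_s$ be the semisimple part of $H$, acting on the completed local ring at
$q$, with maximal ideal $\m$. It is a derivation, and on each jet space it is a
polynomial in $H$ without constant term. So it preserves the ideal of $Z$, and
it acts by zero on the quotient by that ideal. We may therefore choose
coordinates with $H_sx_i=\lambda_ix_i$ and $H_st=0$.

By \eqref{modular}, $H_s$ also preserves $(f)$, and it acts on $(f)/\m(f)$ by
$\nu(\alpha)(q)=\sum\lambda_i$. So $(f)$ has a generator which is an eigenvector
of $H_s$ for this eigenvalue. This is (iii).
\end{proof}

\begin{lemma}\label{crossing}
At every point, the ideal $J_1=(f,\partial_1f,\dots,\partial_Nf)$ has height at
least $2$. The ideal $J_2$, generated by $J_1$ and the $2\times2$ minors of the
Hessian of $f$, has height at least $3$.
\end{lemma}

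\begin{proof}
For $c=1$, Lemma \ref{normal} allows only $e=0$. So $f$ vanishes to order one
along each component of its zero set. It is therefore reduced, which is the
first assertion, and it remains reduced in every completed local ring.

Now let $Z$ be a component of codimension $2$ of the zero set of $J_1$. In the
normal form, every exponent satisfies $e_1+e_2\geq0$. We must show that the part
of $f$ which is quadratic in $x_1,x_2$ has non-zero discriminant.

If $\lambda_1=\lambda_2$, then $f$ is itself a quadratic form in $x_1,x_2$. It
is non-degenerate because $f$ is reduced.

If $\lambda_1\neq\lambda_2$, the only possible quadratic monomial is $x_1x_2$.
Suppose that it does not occur. Then all the exponents lie on the half-line
$e_1\lambda_1+e_2\lambda_2=0$, $e_1+e_2>0$. One coordinate $e_i$ is positive
along this half-line. So $x_i^2$ divides $f$, which is impossible.
\end{proof}

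With the notation of Lemma \ref{normal}, let $F$ be a finite extension of the
fraction field of $\C[[t]]$, and let $S=F[[x_1,\dots,x_c]]$, with maximal ideal
$\m_S$. The ring $S$ is flat over $\OO_q$, and the derivations $\partial_k$
extend to it. The isotropy algebra at $\m_S$ is obtained from the one at the
prime of $Z$ in $\OO_q$ by extension of scalars.

\begin{lemma}\label{branch}
If $f=xg$ in $S$, with $x\in\m_S\setminus\m_S^2$, then the isotropy algebra at
$\m_S$ is non-resonant.
\end{lemma}

\begin{proof}
By flatness, $J_1S$ and $J_2S$ have heights at least $2$ and $3$. In particular
$x$ does not divide $g$. It follows from \eqref{modular} that
$(\pi^\sharp\beta)x\in(x)$ for every $1$-form $\beta$ over $S$. Equivalently,
$\pi^\sharp\d x\equiv0$ modulo $x$.

We claim that the entries of $\varpi$ lie in the ideal $(x,g)$. We may assume
that $g$ is not a unit. Let $\rr$ be a minimal prime of $(x,g)$. It has height
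$2$ and contains $J_1$, so the Hessian of $f$ has rank at least $2$ modulo
$\rr$. This Hessian is $\d x\otimes\d g+\d g\otimes\d x$. Thus $\d x$ and $\d g$
are independent modulo $\rr$. This shows that $g$ is square-free in the
factorial ring $S/(x)$, so that $(x,g)$ is the intersection of the primes $\rr$.

By Lemma \ref{generic}, applied to $\rr\cap\OO_q$, the isotropy algebra at $\rr$
is not unimodular. If it had dimension $2$, it would be abelian by
\eqref{alternative}, because $\d f\equiv0$ modulo $\rr$. So its dimension is at
least $4$, and $\varpi\equiv0$ modulo $\rr$. The claim follows.

Choose a vector field $v$ over $S$ with $v(x)=1$, and write
$\varpi(v)=g\alpha+x\beta$. Applying $\pi^\sharp$, we obtain
\[
g\,\pi^\sharp\alpha+x\,\pi^\sharp\beta=xg\,v .
\]
Hence $\pi^\sharp\alpha=xv'$ for some vector field $v'$, and
$gv'+\pi^\sharp\beta=gv$. Evaluating the last identity on $x$ gives
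$v'(x)\equiv1$ modulo $x$.

Both $\alpha$ and $\d x$ define elements of the isotropy algebra at $\m_S$. On
that algebra, $\ad_\alpha$ is the transposed linearization of $xv'$, namely
$\gamma\mapsto\gamma(v')\,\d x$. Its eigenvalues are $1,0,\dots,0$, so $\alpha$
is non-resonant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lowcodim}]
Let $Z$ be the zero set of $\q$, and apply Lemma \ref{normal}. By Lemmas
\ref{generic} and \ref{branch}, it is enough to show either that $\g_q$ is
non-resonant, or that $f$ has a factor in $\m_S\setminus\m_S^2$ for some choice
of $F$.

We shall use the following fact. If a binary quadratic form over $S$ has a unit
discriminant, then after a quadratic extension of $F$ this discriminant is a
square, and the form is the product of two linear forms which make up a basis.

If $f\notin\m_S^2$, then $f$ itself is the required factor. So assume that
$f\in\m_S^2$. By Lemma \ref{crossing}, $c\geq2$. If $c=2$, the same lemma shows
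that $f$ can be written as a quadratic form in $x_1,x_2$ over $S$ with unit
discriminant, and the fact above applies.

Let $c=3$, and write $x,y,z$ for $x_1,x_2,x_3$. Every monomial $x^iy^jz^k$
occurring in the normal form of $f$ satisfies
\begin{equation}\label{weights}
(i-1)\lambda_1+(j-1)\lambda_2+(k-1)\lambda_3=0,\qquad i+j+k\geq2 .
\end{equation}
Let $\Lambda=\{e\in\Z^3:\sum e_i\lambda_i=0\}$. This lattice does not contain
$(1,1,1)$. If it contains no vector with three positive coordinates, then $\g_q$
is non-resonant. So assume that it contains such a vector.

Suppose that $\Lambda$ has rank $1$. Its positive generator has a coordinate at
least $2$, so no negative multiple of it lies in $\Z_{\geq-1}^3$. Hence $x$
divides $f$.

Suppose that $\Lambda$ has rank $2$. Then $\lambda$ is proportional to an
integer vector with coordinates of both signs. After rescaling $\lambda$ and
permuting the variables, we may assume that
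\[
\lambda_1\geq\lambda_2\geq0>\lambda_3=-\mu .
\]
If $z$ divides $f$, we are done. Otherwise $f$ contains a monomial with $k=0$.
For such a monomial $(i-1)\lambda_1+(j-1)\lambda_2=-\mu<0$. If we had $i\geq1$,
the left-hand side would be at least $(i+j-2)\lambda_2\geq0$. Therefore
\begin{equation}\label{kzero}
k=0\quad\text{implies}\quad i=0,\quad j\geq2,\quad
\lambda_1=(j-1)\lambda_2+\mu .
\end{equation}
Since $\lambda_1+\lambda_2\neq\mu$, it follows that $\lambda_1>\lambda_2>0$.

Consider now the monomials with $j\leq1$. By \eqref{kzero} they have $k\geq1$.
For $j=1$, equation \eqref{weights} reads $(i-1)\lambda_1=(k-1)\mu$, so that
$i\geq1$. For $j=0$, it reads $(i-1)\lambda_1=\lambda_2+(k-1)\mu$. This gives
$i\geq2$, and then $k\geq2$ because $\lambda_1>\lambda_2$. Setting $u=xz$, we
can therefore write
\[
f=Q_0u^2+Q_1uy+Q_2y^2 ,
\]
with $Q_0,Q_1,Q_2\in\C[[t,x,y,z]]$ homogeneous for the weights $\lambda$. Since
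$uy$ has the same weight as $f$, the discriminant $\Delta=Q_1^2-4Q_0Q_2$ has
weight zero.

The prime $(x,y)$ has height $2$ and contains $J_1$. By Lemma \ref{crossing} and
flatness it does not contain $J_2$, which means that
$z^2\Delta|_{x=y=0}\neq0$. Now $\Delta|_{x=y=0}$ is a series of weight zero in
$z$ and $t$, and $z$ has non-zero weight. So it is a non-zero element of
$\C[[t]]$, and $\Delta$ is a unit of $S$.

After extending $F$, the series $f$ is thus the product of two linear forms in
$u,y$ which make up a basis. In one of them the coefficient of $y$ is a unit.
Since $u\in\m_S^2$, that factor lies in $\m_S\setminus\m_S^2$.
\end{proof}

\section{Unobstructedness and formality}\label{s4}

We return to an exact Courant algebroid over $M$, with a generically symplectic
Nijenhuis tensor $\N$ of square $-\mathrm{Id}$.

\subsection{Comparison with the symplectic locus}

\begin{theorem}\label{comparison}
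Consider the restriction map $H^i(L)\to H^i(U;\C)$.

\noindent(i) If $\Sigma$ has real codimension at least $8$, it is bijective for
$i\leq2$ and injective for $i=3$.

\noindent(ii) If $\g_p$ is non-resonant for all $p\in D$, it is bijective for
all $i$.
\end{theorem}

\begin{proof}
Let $j:U\to M$ be the inclusion, and let $\Omega_L$ be the complex of sheaves of
Lie algebroid forms. The map in question is induced by
$\Omega_L\to j_*j^{-1}\Omega_L$, a morphism of complexes of fine sheaves. By the
hypercohomology spectral sequence of its mapping cone, it suffices to prove the
assertions for the stalks at each $p\in D$.

Take a chart at $p$ as in Section \ref{isotropy}. There $\d_L$ is the sum of the
de Rham differential of the symplectic factor, of $\bar\partial$, and of the
Poisson differential \cite{Gu}. By the Poincar\'e and Dolbeault lemmas, the
inclusion of $K$ in the stalk of $\Omega_L$ is a quasi-isomorphism.

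The map $\pi^\sharp$ identifies $K[1/f]$ with the complex of germs of
meromorphic forms with poles along $f=0$. By Grothendieck's comparison theorem
\cite[Theorem 2]{Gr}, this complex computes the cohomology of the complement of
$f=0$ in a small ball. So its inclusion in the stalk of $j_*j^{-1}\Omega_L$ is a
quasi-isomorphism. We are reduced to the map $K\to K[1/f]$.

In case (ii), Lemma \ref{generic} shows that $\g_\q$ is non-resonant for every
prime $\q\ni f$, and Proposition \ref{vanishing} applies for all $k$.

In case (i), let $\q\ni f$ have height at most $3$. Its zero set $Z$ is not
contained in the closure of the unimodular locus, which has complex codimension
at least $4$. Choose a point of $Z^\circ$ outside that closure. Proposition
\ref{lowcodim} applies to the germ of $Z$ at this point, so $\g_\q$ is
non-resonant by Lemma \ref{generic}. We conclude by Proposition \ref{vanishing}
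with $k=3$.
\end{proof}

\subsection{Deformations of the pair}

\begin{theorem}\label{main}
Let $\N$ be a generically symplectic Nijenhuis tensor of square $-\mathrm{Id}$
on an exact Courant algebroid. Assume that $\Sigma$ has real codimension at
least $8$. Then there are bijections, natural in the local Artinian algebra $A$,
\begin{align*}
\Def_\LL(A)&\simeq\bigl(H^3(M,U;\R)\oplus H^2(U;\R)\bigr)\otimes\m_A,\\
\Def_{\LL_0}(A)&\simeq H^2(U;\C)\otimes\m_A .
\end{align*}
In particular, the deformations of $(\Theta,\N)$ are unobstructed, and so are
those of $\N$ with $\Theta$ fixed. The map which forgets $\N$ is induced by
$H^3(M,U;\R)\to H^3(M;\R)$.
\end{theorem}

\begin{proof}
The morphism $r:\LL\to\LL_U$ is the identity on $G$. Its mapping cone is
therefore quasi-isomorphic to that of $\Omega(L)[1]\to\Omega(L|_U)[1]$. By
Theorem \ref{comparison}(i), $r$ is bijective on $H^0$ and $H^1$ and injective
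on $H^2$. By (F1) and Proposition \ref{zigzag}, we obtain
$\Def_\LL\simeq\Def_\CC$, compatibly with the projections to $\Def_G$. The first
formula and the last assertion follow from \eqref{cone}. The second formula is
the case $G=0$.
\end{proof}

The theorem determines the deformations of the Courant algebroid along which the
Nijenhuis tensor can be continued.

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, let $h$ be a closed real $3$-form.
Then $\N$ extends to a formal family of Nijenhuis tensors $\N_s$ for
$\Theta+sh$ if and only if $h$ is exact on $U$.
\end{corollary}

\begin{proof}
To first order, the Maurer--Cartan equation says that $Ph$ is $\d_L$-exact. This
proves necessity. Conversely, if $h$ is exact on $U$, lift its class to
$\xi\in H^3(M,U;\R)$. Apply the theorem to $s\xi$ over the rings
$\R[s]/(s^k)$. Since gauge equivalences lift along the quotient maps, we obtain
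a formal Maurer--Cartan element $(h_s,\varepsilon_s)$ with $h_s=sh+\d b_s$. The
gauge transformation by the $2$-form $b_s$ removes the term $\d b_s$.
\end{proof}

\begin{corollary}
If moreover $M$ is compact, the base of Gualtieri's locally complete family of
deformations of $\N$ is smooth, of complex dimension $b_2(U)$.
\end{corollary}

\begin{proof}
This base is the zero set of the Kuranishi map from a neighborhood of $0$ in
$H^2(L)$ to $H^3(L)$ \cite{Gu}. Its completion is a hull of the deformation
functor of $\LL_0$ \cite{GM,Ma}, and that functor is smooth.
\end{proof}

\subsection{Formality}

\begin{theorem}\label{formality}
The algebras $\LL$ and $\LL_0$ are homotopy abelian, and quasi-isomorphic to
$\CC$ and $\Omega(U,\C)[1]$ respectively, in each of the following cases:

\noindent(i) $\g_p$ is non-resonant for all $p\in D$;

\noindent(ii) $\N$ is stable;

\noindent(iii) $\Sigma$ is empty and $\dim M\leq10$.
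\end{theorem}

\begin{proof}
In case (i), $r$ is a quasi-isomorphism by Theorem \ref{comparison}(ii), and we
apply Proposition \ref{zigzag}. We reduce the other two cases to this one.

Stability means that, in every chart, $\d f\neq0$ along $f=0$. By
\eqref{alternative}, $\g_p$ is then the non-abelian Lie algebra of dimension
$2$, which is non-resonant.

In case (iii), take a chart centered at $p\in D$. Since $N$ is even and
$2N\leq10$, we have $N\leq4$. Since $\g_p$ is not unimodular, \eqref{trace}
gives $\nu(0)\neq0$. The flow of $\nu$ preserves $\pi$, so the isotropy algebras
along the orbit of $0$ are all isomorphic to $\g_p$. This orbit has codimension
at most $3$. By Proposition \ref{lowcodim} and Lemma \ref{generic}, $\g_p$ is
non-resonant.
\end{proof}

Case (ii) is the formality conjectured in \cite{CG}. By (F2) it holds in a strong
form: every cochain map between $\LL$ and a homotopy abelian algebra, in either
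direction, is the linear term of an $L_\infty$-morphism.

\begin{remark}
Condition (i) is preserved by products. It also holds at the elliptic
singularities of \cite{P}, where
\[
\pi=\partial_w\wedge v+i_{\d g}(\partial_x\wedge\partial_y\wedge\partial_z).
\]
Here $v$ is an Euler field with positive weights, and $g(x,y,z)$ has an isolated
singularity and degree equal to the sum of the weights. Along the $w$-axis the
element $\d w$ is non-resonant. In this case Theorem \ref{comparison}(ii)
recovers the computation of the Poisson cohomology in \cite{PS}.
\end{remark}

\begin{remark}
Some hypothesis on $\Sigma$ is necessary. For
$\pi=xy\,\partial_x\wedge\partial_y$ on $\C^2$, the origin is a unimodular
point, of real codimension $4$. The cocycle $\partial_x\wedge\partial_y$ is not
a coboundary, since coboundaries vanish at the origin. On $U$ it corresponds to
the exact form $(xy)^{-2}\d x\wedge\d y$. So Theorem \ref{comparison}(i) fails
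for this structure.

We have not determined whether the bound $8$ in Theorem \ref{main} can be
lowered to $6$. Nor have we determined whether the restriction on the dimension
in Theorem \ref{formality}(iii) can be removed.
\end{remark}

\end{document}
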